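\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Kt}{\widetilde{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Jack connection coefficients -- An explicit operator model for every value of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moments of $XUYU^{*}$ and $XUYU^{t}$, for a Gaussian matrix $U$, are governed by the class algebra of $S_n$ and by the double coset algebra of the hyperoctahedral group. Goulden and Jackson interpolated between the connection coefficients of these algebras with a parameter $b$, using Jack symmetric functions. We give explicit substitutes for the conjugacy classes, valid for every $b$. They are differential operators in $n$ variables, the coefficients of a single sum over partial matchings. Modulo the lower coefficients of the same sum, they multiply with the Goulden--Jackson coefficients as structure constants. The proof rests on a Frobenius formula: on polynomials with values in the irreducible $S_n$-module $V_\la$, the generating operator of these classes has the Jack function $J_\la$ as an eigenvalue. As a corollary, all the joint moments of the real and complex models are read from one product of two operators.
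\end{abstract}

\section{Introduction}
\subsection{Basic notations}
Fix $n\geq 1$ and let $[n]=\{1,\ldots,n\}$. The transposition of $i$ and $j$ in $S_n$ is $s_{ij}$. A partition $\la$ has size $|\la|$ and $\ell(\la)$ parts, and $z_\la$ is the order of the centralizer of a permutation of type $\la$. For $\la\vdash n$, let $V_\la$ be the corresponding irreducible $\QQ S_n$-module. Throughout, $b$ is an indeterminate and $\al=1+b$. For a box $u$ in row $i$ and column $j$ of a diagram we set
$$\gamma(u)=\al(j-1)-(i-1),\qquad \gamma_r(\la)=\sum_{u\in\la}\gamma(u)^r .$$

Symmetric functions are polynomials in the power sums $p_1,p_2,\ldots$ For a matrix $X$ we put $p_k(X)=\mathrm{tr}\,X^k$. The Jack functions are written
$$J_\la=\sum_{\mu\vdash|\la|}\theta^\la_\mu(\al)\,p_\mu,\qquad \theta^\la_{(1,\ldots,1)}=1 .$$
We use the following classical facts (\cite{St}, \cite[Ch.~VI]{Mac}).
\begin{itemize}
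\item[(J1)] The $J_\la$ form an orthogonal basis for $\langle p_\mu,p_\nu\rangle_\al=\delta_{\mu\nu}z_\mu\al^{\ell(\mu)}$. They remain a basis when $\al$ is specialized to any complex number that is not a negative rational.
\item[(J2)] $\Delta J_\la=\gamma_1(\la)J_\la$, where
$$2\Delta=\al\sum_{i,j}ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}+\sum_{i,j}(i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}+b\sum_i i(i-1)p_i\frac{\partial}{\partial p_i}.$$
\item[(J3)] $\partial J_\la/\partial p_1$ is a combination, with nonzero coefficients, of the $J_{\la\setminus u}$ for all the corners $u$ of $\la$. This is the adjoint form of the Pieri rule.
\end{itemize}
The {\bf Jack connection coefficients} $c^\nu_{\la,\mu}(b)$ of \cite{GJ} are characterized by
\begin{equation}\label{eq:defc}
\theta^\kappa_\la\,\theta^\kappa_\mu=\sum_{\nu\vdash n}c^\nu_{\la,\mu}(b)\,\theta^\kappa_\nu\qquad\text{for all }\kappa,\la,\mu\vdash n .
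\end{equation}

\subsection{A sum over partial matchings}
Write $x_{ij}=x_i-x_j$ and $\partial_i=\partial/\partial x_i$, and let $\cO=\QQ[b][x_1,\ldots,x_n,x_{ij}^{-1}]$. Let $\cD$ be the ring generated by $\cO$ and commuting elements $\xi_1,\ldots,\xi_n$ with $[\xi_i,f]=b\,\partial_if$ for $f\in\cO$. Thus $\xi_i=b\,\partial_i$ when $b\neq0$, and $\cD$ is commutative at $b=0$.

A {\bf partial matching} $M$ of a set is a collection of disjoint pairs of its elements. We write $l\notin M$ if $l$ belongs to no pair. With $\phi(x)=\sum_{k\geq1}p_kx^{k-1}$, we define operators $K_\mu\in\cD$ by
\begin{equation}\label{eq:K}
\mathbf{K}=\sum_{M}\ \prod_{\{i,j\}\in M}\frac{\al}{(x_i-x_j)^2}\ \prod_{l\notin M}\big(\phi(x_l)-\xi_l\big)=\sum_{\mu}p_\mu K_\mu .
\end{equation}
Here $M$ runs over the partial matchings of $[n]$, and $\mu$ over the partitions with at most $n$ parts. In each term all the factors commute. If $x_i$ has {\bf weight} $1$ and $\xi_i$ has weight $-1$, then $K_\mu$ has weight $|\mu|-n$.

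\subsection{Main results}
The coefficients of weight zero of $\mathbf K$ play the role of the conjugacy classes.

\begin{theorem}\label{thm:main}
For all $\la,\mu\vdash n$ there are operators $A_\rho\in\cD$ such that
\begin{equation}\label{eq:main}
K_\la K_\mu=\sum_{\nu\vdash n}c^\nu_{\la,\mu}(b)\,K_\nu+\sum_{|\rho|<n}A_\rho K_\rho .
\end{equation}
If $b$ is specialized to a complex number such that $1+b$ is not a negative rational, the $K_\nu$, $\nu\vdash n$, are linearly independent over $\mathbb C$ modulo the left ideal generated by the $K_\rho$, $|\rho|<n$. In particular \eqref{eq:main} determines the $c^\nu_{\la,\mu}(b)$.
\end{theorem}

\begin{example}
For $n=2$ we have
$$K_\emptyset=\xi_1\xi_2+\frac{\al}{x_{12}^{2}},\qquad K_1=-\xi_1-\xi_2,\qquad K_{11}=1,\qquad K_2=-x_1\xi_2-x_2\xi_1 .$$
Modulo the left ideal, $K_2\equiv x_{12}\xi_1$ and $\xi_1^2\equiv\al/x_{12}^2$. Since $K_2$ preserves this ideal under right multiplication,
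$$K_2^2\equiv x_{12}^2\xi_1^2+b\,x_{12}\xi_1\equiv\al K_{11}+bK_2 .$$
\end{example}

The characters of this algebra are carried by the ordinary representations of $S_n$. We let $\cD$ act on $\cO\otimes V_\la$ through the commuting Knizhnik--Zamolodchikov operators,
\begin{equation}\label{eq:KZ}
\xi_i(f\otimes v)=b\,\partial_if\otimes v+\sum_{j\neq i}\frac{f}{x_{ij}}\otimes s_{ij}v ,
\end{equation}
and we let $S_n$ act on both tensor factors. Up to a scalar there is a unique alternating vector $v_\la$ of smallest degree in $\QQ[x_1,\ldots,x_n]\otimes V_\la$ (Lemma~\ref{lem:spec}). It does not depend on $b$. For example, $v_{(n)}$ is the Vandermonde determinant.

\begin{theorem}[Frobenius formula]\label{thm:frob}
Let $\la\vdash n$. Then $K_\rho v_\la=0$ for $|\rho|<n$, and
$$\sum_{\mu\vdash n}p_\mu K_\mu\,v_\la=J_\la\cdot v_\la .$$
\end{theorem}

Let $X$ and $Y$ be $m\times m$ matrices, real symmetric or hermitian. Let $U$ be an $m\times m$ matrix of independent standard normal entries, real or complex accordingly. Put $K(X)=\sum_{\la\vdash n}p_\la(X)K_\la$, and write $\mathcal E$ for the expectation.

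\begin{corollary}\label{cor:gauss}
Modulo the left ideal of Theorem~\ref{thm:main},
$$K(X)K(Y)\equiv\sum_{\nu\vdash n}\mathcal{E}\big(p_\nu(XUYU^{*})\big)\,K_\nu ,$$
with $b=1$ in the real case and $b=0$ in the complex case.
\end{corollary}

\subsection{Connection coefficients}
At $b=0$ the numbers $c^\nu_{\la,\mu}(b)$ are the structure constants of the class algebra of $S_n$. At $b=1$ they are those of the double coset algebra of the hyperoctahedral group in $S_{2n}$, divided by $2^nn!$ (see \cite{GJ,HSS}). They count orientable hypermaps in the first case and locally orientable hypermaps in the second. Hanlon, Stanley and Stembridge \cite{HSS} showed that, at these two values,
\begin{equation}\label{eq:HSS}
\mathcal{E}\big(p_\nu(XUYU^{*})\big)=\sum_{\la,\mu\vdash n}c^\nu_{\la,\mu}(b)\,p_\la(X)p_\mu(Y).
\end{equation}
Corollary~\ref{cor:gauss} follows at once from \eqref{eq:main} and \eqref{eq:HSS}. For $\nu=(n)$, Vassilieva \cite{V} expanded both series in monomial symmetric functions by a bijection.

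For general $b$, definition \eqref{eq:defc} prescribes a character table but no objects to be multiplied. Theorem~\ref{thm:main} supplies such objects for all triples of partitions. Even in the real case they involve $n$ points rather than $2n$.

\subsection{Earlier work on Jack connection coefficients}
The Matchings-Jack conjecture \cite{GJ} asserts that $c^\nu_{\la,\mu}(b)$ is a polynomial with nonnegative integer coefficients. Do\l\k{e}ga and F\'eray \cite{DF} proved polynomiality and Ben Dali \cite{BD} proved integrality. Chapuy and Do\l\k{e}ga \cite{CD} proved positivity when one of the partitions is recorded only through its length. {\bf We do not prove the positivity conjecture}: reduction modulo the ideal in \eqref{eq:main} involves signs.

The algebra defined by \eqref{eq:defc} is known to be the equivariant cohomology ring of the Hilbert scheme of points in the plane; see \cite{LQW} and, for its use in this conjecture, \cite{Mo}. Hikita \cite{Hi} presented the nonequivariant ring as a quotient of the ring of diagonal invariants. The leading terms of our $K_\nu$ are his basis, and Lemma~\ref{lem:comm} is essentially his spanning argument. Krylov and Shlykov \cite{KS} identified the equivariant ring with a subquotient of the spherical rational Cherednik algebra. What we add is an explicit formula for the element that corresponds to each conjugacy class, for every $b$, together with a direct proof of the product rule.

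The operator $\mathbf K$ has several antecedents. For $\phi=0$ it is, up to sign, the top integral of the rational Calogero--Moser system \cite{OP}. With $\phi$ it is a form of the Miura operator that Gaiotto and Rap\v{c}\'ak \cite{GR} use as an intertwiner. At $b=0$ it is the determinant in Wilson's formula for rational tau functions \cite{W}, so Theorem~\ref{thm:frob} quantizes Wilson's formula for Schur functions, with $b$ as Planck's constant. A related mechanism is the evaluation of commuting shuffle elements at the contents of a diagram, which produces Macdonald functions \cite{FHHSY,GG}. The triangularity used in Lemma~\ref{lem:spec} comes from the theory of vector-valued Jack polynomials \cite{DG,Du2}. We have not found Theorems~\ref{thm:main} and~\ref{thm:frob} in the literature.

\section{Formulation with Dunkl operators}
\subsection{Factorization of the sum over matchings}
In $\cD\rtimes S_n$ consider the antisymmetrizer $\ee=\frac1{n!}\sum_w\mathrm{sgn}(w)w$ and the {\bf Dunkl operators}
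$$D_i=\xi_i-\sum_{j\neq i}\frac{1}{x_{ij}}s_{ij}.$$
They commute \cite{Du1}, and $wD_i=D_{w(i)}w$. For $f\in\cO$,
\begin{equation}\label{eq:Df}
[D_i,f]=b\,\partial_if+\sum_{j\neq i}\frac{f-s_{ij}(f)}{x_{ij}}\,s_{ij}.
\end{equation}
In particular $[D_i,x_j]=-s_{ij}$ for $j\neq i$, and $[D_i,x_i]=b+\sum_{j\neq i}s_{ij}$. Let $H$ be the $\QQ[b]$-algebra generated by the $x_i$, the $D_i$ and $S_n$.

The substitution $\xi_i\mapsto\xi_i-\phi(x_i)$ preserves all the relations of $\cD\rtimes S_n$. So the elements $\phi(x_i)-D_i$ commute, and we may define $S_n$-invariant elements $\Kt_\mu\in H$ by
$$\widetilde{\mathbf K}=\prod_{i=1}^n\big(\phi(x_i)-D_i\big)=\sum_\mu p_\mu\Kt_\mu .$$

\begin{lemma}\label{lem:match}
$\Kt_\mu\ee=K_\mu\ee$ for every $\mu$.
\end{lemma}
\begin{proof}
By the same substitution it is enough to treat $\phi=0$. Put $D_S=\prod_{i\in S}D_i$. We show by induction on $|S|$ that
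\begin{equation}\label{eq:DS}
D_S\,\ee=\sum_{M}\ \prod_{\{i,j\}\in M}\frac{\al}{x_{ij}^2}\prod_{l\in S,\ l\notin M}\Big(\xi_l+\sum_{j\notin S}\frac1{x_{lj}}\Big)\,\ee ,
\end{equation}
where $M$ runs over the partial matchings of $S$. The case $S=[n]$ is the lemma.

Let $S'=S\cup\{a\}$ with $a\notin S$, and put $N_l=\xi_l+\sum_{j\notin S'}x_{lj}^{-1}$ for $l\in S'$. Since $s_{ij}\ee=-\ee$,
$$D_{S'}\ee=N_aD_S\,\ee+\sum_{i\in S}\frac1{x_{ai}}D_{S'\setminus i}\,\ee .$$
Insert \eqref{eq:DS}. An unmatched index $l$ contributes $N_l+x_{la}^{-1}$ in $D_S$, and $N_l+x_{li}^{-1}$ in $D_{S'\setminus i}$. Expand, and group the terms according to the pairs not containing $a$ and the set of $l\in S$ that contribute $N_l$. Let $T$ be the set of the other elements of $S$, and write $\Pi^i_T=\prod_{l\in T}x_{li}^{-1}$. The remaining factor of such a group is
$$N_a\Pi^a_T+\sum_{i\in T}\frac1{x_{ai}}\bigg(\Big(N_a+\frac1{x_{ai}}\Big)\Pi^i_{T\setminus i}+\sum_{j\in T\setminus i}\frac{\al}{x_{aj}^2}\,\Pi^i_{T\setminus\{i,j\}}\bigg).$$
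It equals $N_a$ if $T=\emptyset$. Otherwise partial fractions give $\sum_{i\in T}x_{ai}^{-1}\Pi^i_{T\setminus i}=-\Pi^a_T$. Using this identity and its derivative in $x_a$, the factor becomes
$$(b+1)\,\partial_a\Pi^a_T-\al\sum_{j\in T,\ T\neq\{j\}}x_{aj}^{-2}\,\Pi^a_{T\setminus j}.$$
Now $\partial_a\Pi^a_T=\sum_{j\in T}x_{aj}^{-2}\Pi^a_{T\setminus j}$. The factor is therefore $\al/x_{aj}^2$ if $T=\{j\}$, and $0$ if $|T|\geq2$. This is \eqref{eq:DS} for $S'$.
\end{proof}

\subsection{Alternating vectors}
Fix $\la\vdash n$. Under \eqref{eq:KZ},
$$D_i(f\otimes v)=b\,\partial_if\otimes v+\sum_{j\neq i}\frac{f-s_{ij}(f)}{x_{ij}}\otimes s_{ij}v ,$$
so $H$ acts on $M_\la=\QQ(b)[x_1,\ldots,x_n]\otimes V_\la$. Let $W^r$ be the space of alternating vectors of degree $r$ in $M_\la$. Set
$$h_i=x_iD_i,\qquad X_i=\sum_{j<i}s_{ij},\qquad Z_r=\sum_i(h_i+X_i)^r .$$
The $X_i$ are the Jucys--Murphy elements, and the $h_i+X_i$ are the Dunkl--Opdam elements (see \cite{DG}). We have $Z_1=\sum_ih_i+\sum_iX_i$ and
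$$Z_2=\sum_ih_i^2+\sum_{j<i}(h_i+h_j)s_{ij}+\sum_iX_i^2 .$$
Hence $Z_1$ and $Z_2$ commute with $S_n$, and on alternating vectors
\begin{equation}\label{eq:Z2}
Z_2=\sum_ih_i^2-(n-1)\sum_ih_i+\text{constant}.
\end{equation}

\begin{lemma}\label{lem:spec}
Let $d=\sum_i\binom{\la_i}{2}$.
\begin{itemize}
\item[(i)] $W^r=0$ for $r<d$. The space $W^d$ is spanned by one vector $v_\la$, and $Z_rv_\la=\gamma_r(\la)v_\la$ for $r=1,2$.
\item[(ii)] $W^{d+1}$ has a basis $(g_u)$, indexed by the corners $u$ of $\la$, with
$$Z_2\,g_u=\big(\gamma_2(\la)+2b\gamma(u)+b^2\big)g_u .$$
\end{itemize}
\end{lemma}
\begin{proof}
Filter each degree of $M_\la$ by the dominance order on the sorted exponents of monomials. The operators $h_i$ and $S_n$ preserve this filtration. The quotient attached to $m=(m_1\geq\cdots\geq m_n\geq0)$ is induced from the module $x^m\otimes V_\la$ of the stabilizer $S_m$ of $m$.

In this quotient, the $j$th divided difference in $h_i(x^m\otimes v)$ contributes $x^m\otimes s_{ij}v$ if $m_j<m_i$. It contributes $-s_{ij}(x^m\otimes v)$ if $m_j>m_i$, and $0$ if $m_j=m_i$. Therefore
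$$(h_i+X_i)(x^m\otimes v)=x^m\otimes\Big(bm_i+\sum_{j\prec i}s_{ij}\Big)v ,$$
where $j\prec i$ means that $m_j<m_i$, or that $m_j=m_i$ and $j<i$. The sums on the right are the Jucys--Murphy elements for the order $\prec$.

By the branching rule, the restriction of $V_\la$ to $S_m$ is a direct sum indexed by the fillings $T$ of $\la$ with the entries of $m$, weakly increasing along rows and columns. The summand of $T$ is the tensor product of the skew modules of the level sets of $T$. The Jucys--Murphy elements have the contents of the boxes as joint eigenvalues. So $Z_r$ acts on the module induced from this summand by the scalar
$$\sum_{(i,j)\in\la}\big(b\,T(i,j)+j-i\big)^r .$$
A skew module contains the sign representation once if its shape has no two boxes in a row, and does not contain it otherwise. Thus each $T$ with strictly increasing rows yields one alternating vector, and the other fillings yield none.

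The unique such $T$ of smallest sum is $T(i,j)=j-1$. Its sum is $d$, and $bT(i,j)+j-i=\gamma(i,j)$. Those of sum $d+1$ are obtained from it by adding $1$ at a corner. The resulting eigenvalues of $Z_2$ are distinct, so $Z_2$ is diagonalizable on $W^{d+1}$.
\end{proof}

\subsection{Reformulation of the Frobenius formula}
By Lemma~\ref{lem:match}, $K_\mu$ and $\Kt_\mu$ agree on alternating vectors. The latter maps $W^d$ to $W^{d+|\mu|-n}$. Hence $K_\rho v_\la=0$ for $|\rho|<n$, and $v_\la$ is an eigenvector of $K_\mu$ for $\mu\vdash n$. It remains to compute the eigenvalues.

Put $\Theta=D_1\cdots D_n$ and $P_k=\sum_ix_i^k$. Define a linear form $\omega$ on $W^{d+n}$ by
$$(-1)^n\Theta w=\omega(w)\,v_\la .$$
Let $\iota$ be the algebra morphism $p_k\mapsto-P_k/b$, and let $\langle\cdot,\cdot\rangle$ be the Hall scalar product. For $g\in W^{d+r}$ with $0\leq r\leq n$, let $F_g$ be the symmetric function of degree $n-r$ such that
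\begin{equation}\label{eq:F}
\langle F_g,h\rangle=\omega\big(\iota(h)\,g\big)\qquad\text{for all $h$ of degree $n-r$.}
\end{equation}
With $E=\exp\big(-\sum_kp_kP_k/(kb)\big)=\sum_\mu z_\mu^{-1}p_\mu\,\iota(p_\mu)$, we have $\widetilde{\mathbf K}=(-1)^nE^{-1}\Theta E$. Since $\Theta$ vanishes on $W^r$ for $r<d+n$,
$$\sum_{\mu\vdash n}p_\mu K_\mu v_\la=F_{v_\la}\cdot v_\la .$$
Theorem~\ref{thm:frob} is therefore equivalent to the following statement.

\begin{theorem}\label{thm:ref}
$F_{v_\la}=J_\la$.
\end{theorem}

\section{Proof of the Frobenius formula}
\subsection{An eigenvalue equation}
Write $\Theta_i=\prod_{l\neq i}D_l$ and $\Theta_{ij}=\prod_{l\neq i,j}D_l$. Then $[\Theta_i,x_i]=-\sum_{j\neq i}s_{ij}\Theta_{ij}$ and $D_is_{ij}\Theta_{ij}=s_{ij}\Theta_i$. The transpositions therefore cancel in $[D_i\Theta_i,x_i]$, and
\begin{equation}\label{eq:Theta}
[\Theta,x_i]=b\,\Theta_i .
\end{equation}
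It follows that $\Theta h_i=(h_i+b)\Theta$, whence $\Theta Z_2=(Z_2+2bZ_1+nb^2)\Theta$. By Lemma~\ref{lem:spec},
\begin{equation}\label{eq:top}
\omega(Z_2w)=\big(\gamma_2(\la)+2b\gamma_1(\la)+nb^2\big)\,\omega(w).
\end{equation}

The key fact is that, under $\omega$, the operators $L_k=\sum_ix_i^{k+1}D_i$ can be replaced by multiplications. Set $\Sigma_k=\sum_{a=1}^{k-1}P_aP_{k-a}$.

\begin{lemma}\label{lem:exch}
For $k\geq1$ and $w\in W^{d+n-k}$,
$$2b\,\omega(L_kw)=\omega\Big(\big(b(2n-k-1)P_k-\Sigma_k\big)w\Big).$$
\end{lemma}
\begin{proof}
See Annex~\ref{sec:annex}.
\end{proof}

\begin{proposition}\label{prop:LB}
If $g\in W^{d+r}$ with $0\leq r\leq n$, and $Z_2g=\eta g$, then
$$2b\,\Delta F_g=\big(\gamma_2(\la)+2b\gamma_1(\la)+rb^2-\eta\big)F_g .$$
\end{proposition}
\begin{proof}
Let $h$ be a symmetric function of degree $n-r$, and let $f=\iota(h)$. Regard $f$ as a polynomial in $P_1,P_2,\ldots$, with partial derivatives $f_k$ and $f_{kl}$. Put $f^{(i)}=x_i\partial_if=\sum_kkx_i^kf_k$. By \eqref{eq:Df} we have $[h_i,f]=bf^{(i)}$ and
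$$[h_i^2,f]=2bf^{(i)}h_i+b^2(x_i\partial_i)^2f+b\sum_{j\neq i}x_i\,\frac{f^{(i)}-f^{(j)}}{x_{ij}}\,s_{ij}.$$
We sum over $i$ and use the two identities
$$\sum_{i\neq j}x_i\frac{x_i^k-x_j^k}{x_{ij}}=\Sigma_k+(n-k)P_k,\qquad f_kL_k=L_kf_k-b\sum_llP_{k+l}f_{kl}.$$
With \eqref{eq:Z2} and $s_{ij}g=-g$, this gives
\begin{multline*}
[Z_2,f]\,g=\Big(2b\sum_kkL_kf_k+b^2\sum_kk^2P_kf_k-b^2\sum_{k,l}klP_{k+l}f_{kl}\\
-b\sum_kk\big(\Sigma_k+(2n-k-1)P_k\big)f_k\Big)g .
\end{multline*}
Apply $\omega$, and use Lemma~\ref{lem:exch} with $w=f_kg$. The terms in $2n-k-1$ cancel, leaving
$$\omega\big([Z_2,f]g\big)=\omega\bigg(\Big(b^2\sum_kk^2P_kf_k-\al\sum_kk\Sigma_kf_k-b^2\sum_{k,l}klP_{k+l}f_{kl}\Big)g\bigg).$$

The Hall adjoint $\Delta^*$ of $\Delta$ is obtained by moving the factor $\al$ from the first sum in (J2) to the second. Substituting $P_k=-b\,\iota(p_k)$, we see that the polynomial multiplying $g$ is $\iota\big(2b\Delta^*h+b^2(n-r)h\big)$. On the other hand, \eqref{eq:top} gives
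$$\omega\big([Z_2,f]g\big)=\big(\gamma_2(\la)+2b\gamma_1(\la)+nb^2-\eta\big)\,\omega(fg).$$
We conclude with \eqref{eq:F}.
\end{proof}

\subsection{Identification of the eigenfunction}
Let $F=F_{v_\la}$. By Lemma~\ref{lem:spec} and Proposition~\ref{prop:LB},
$$\Delta F=\gamma_1(\la)F,\qquad \Delta F_{g_u}=\big(\gamma_1(\la)-\gamma(u)\big)F_{g_u}.$$
So $F=\sum_\kappa a_\kappa J_\kappa$, where $\kappa$ runs over the partitions of $n$ with $\gamma_1(\kappa)=\gamma_1(\la)$. The spectrum of $\Delta$ is not simple, and we use the second equation to separate these partitions.

By \eqref{eq:F}, $\partial F/\partial p_1=-b^{-1}F_{P_1v_\la}$, and $P_1v_\la$ is a combination of the $g_u$. Thus $\partial F/\partial p_1$ only involves the eigenvalues $\gamma_1(\la)-\gamma(u)$, for corners $u$ of $\la$.

Since $\al$ is an indeterminate, a box is determined by its value of $\gamma$. Two distinct partitions of $n$ with the same $\gamma_1$ therefore cannot both cover the same partition of $n-1$. By (J3), no cancellation occurs in $\sum_\kappa a_\kappa\,\partial J_\kappa/\partial p_1$.

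Suppose $a_\kappa\neq0$, and let $u'$ be a corner of $\kappa$. Then $J_{\kappa\setminus u'}$ occurs in $\partial F/\partial p_1$, with eigenvalue $\gamma_1(\la)-\gamma(u')$. Hence $u'$ is a corner of $\la$. As this holds for every corner of $\kappa$, we get $\kappa\subseteq\la$, that is, $\kappa=\la$.

Finally $K_{(1^n)}=1$, so the coefficient of $p_1^n$ in $F$ is $1$ and $F=J_\la$. This proves Theorems~\ref{thm:ref} and~\ref{thm:frob}. \qed

\section{Proof of the main theorem}
\subsection{Spanning}
We first replace the $D_i$ by commuting variables $y_i$ of weight $-1$. Let $\mathcal R=\QQ[x_1,\ldots,x_n,y_1,\ldots,y_n]^{S_n}$, and define bihomogeneous elements $k_\mu\in\mathcal R$ by
$$\prod_i\big(\phi(x_i)-y_i\big)=\sum_\mu p_\mu k_\mu .$$
Let $I$ be the ideal of $\mathcal R$ generated by the $k_\rho$ with $|\rho|<n$.

\begin{lemma}\label{lem:comm}
Modulo $I$, the elements of weight $0$ of $\mathcal R$ are spanned by the $k_\nu$, $\nu\vdash n$.
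\end{lemma}
\begin{proof}
For a partition $\sigma$ with $l$ parts and an integer $m\geq0$, put
$$[\sigma;m]=\sum x_{i_1}^{\sigma_1}\cdots x_{i_l}^{\sigma_l}\,y_{j_1}\cdots y_{j_m},$$
summed over pairwise distinct indices. This is zero if $l+m>n$. Otherwise it is a nonzero multiple of $k_\mu$, where $\mu=(\sigma_1+1,\ldots,\sigma_l+1,1^{n-l-m})$ has size $n+|\sigma|-m$. So $[\sigma;m]\in I$ when $m>|\sigma|$.

Let $\pi_{a,c}=\sum_ix_i^ay_i^c$. These polynomials generate $\mathcal R$. By M\"obius inversion, $[\sigma;m]$ is a sum over the set partitions of its $l+m$ factors. In this sum a block $B$ whose factors have product $x^ay^c$ contributes $(-1)^{|B|-1}(|B|-1)!\,\pi_{a,c}$.

The $[\emptyset;m]$ with $m\geq1$ generate the same ideal as the $\pi_{0,c}$ with $c\geq1$, so the latter lie in $I$. For $1\leq a<c$ we then get $[(a);c]\equiv(-1)^cc!\,\pi_{a,c}$ modulo $I$. Hence every $\pi_{a,c}$ of negative weight is in $I$. A product of $\pi$'s of weight $0$ either has a factor of negative weight, or is a multiple of some $\pi_\sigma=\prod_i\pi_{\sigma_i,\sigma_i}$. So the $\pi_\sigma$ span the weight $0$ part modulo $I$.

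In the expansion of $[\sigma;|\sigma|]$ modulo $I$, only the set partitions whose blocks all have weight $0$ survive. Each of their blocks contains a power of $x$, so they have at most $l$ blocks. Those with exactly $l$ blocks exist, and each gives $\pi_\sigma$ with the sign $(-1)^{|\sigma|}$. By induction on $l$, the $[\sigma;|\sigma|]$ span the $\pi_\sigma$ modulo $I$. Each of them is a multiple of some $k_\nu$ with $\nu\vdash n$, or is zero.
\end{proof}

\begin{proposition}\label{prop:span}
Every element of weight $0$ of $\mathcal A=\ee H\ee$ belongs to
$$\sum_{\nu\vdash n}\QQ[b]\,\Kt_\nu\ee+\sum_{|\rho|<n}\mathcal A\,\Kt_\rho\ee .$$
\end{proposition}
\begin{proof}
Filter $H$ by the {\bf order}, that is, the number of letters $x_i$ or $D_i$ in a word. By \eqref{eq:Df}, reordering the letters of a word changes it only by terms of the same weight and smaller order.

For a polynomial $f(x,y)$, let $\hat f=\ee f(x,D)\ee$, with the $x_i$ written on the left. This depends only on the symmetrization of $f$. So $\mathcal A$ is spanned over $\QQ[b]$ by the $\hat f$ with $f\in\mathcal R$, compatibly with weight and order. For bihomogeneous $f,g\in\mathcal R$ we have $\hat f\hat g=\widehat{fg}$ up to smaller order. Likewise $\Kt_\mu\ee=\hat k_\mu$ up to smaller order.

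Let $f\in\mathcal R$ have weight $0$ and total degree $N$. By Lemma~\ref{lem:comm} we can write $f=\sum a_\nu k_\nu+\sum g_\rho k_\rho$, with all terms of weight $0$ and total degree $N$. Then
$$\hat f-\sum a_\nu\Kt_\nu\ee-\sum\hat g_\rho\Kt_\rho\ee$$
has weight $0$ and order less than $N$. The result follows by induction on $N$.
\end{proof}

\subsection{Structure constants and independence}
Apply Proposition~\ref{prop:span} to $\Kt_\la\Kt_\mu\ee$. Each $\Kt_\mu$ commutes with $\ee$, so Lemma~\ref{lem:match} gives $\Kt_\la\Kt_\mu\ee=K_\la K_\mu\ee$. Every element of $\mathcal A$ can be written $A\ee$ with $A\in\cD$, and $A\ee\,\Kt_\rho\ee=AK_\rho\ee$. The map $A\mapsto A\ee$ is injective on $\cD$. We obtain
$$K_\la K_\mu=\sum_{\nu\vdash n}a_\nu K_\nu+\sum_{|\rho|<n}A_\rho K_\rho,\qquad a_\nu\in\QQ[b],\quad A_\rho\in\cD .$$
Let both sides act on $v_\kappa$. Theorem~\ref{thm:frob} gives $\theta^\kappa_\la\theta^\kappa_\mu=\sum_\nu a_\nu\theta^\kappa_\nu$ for every $\kappa\vdash n$. By \eqref{eq:defc} and (J1), $a_\nu=c^\nu_{\la,\mu}(b)$.

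The identities of Theorem~\ref{thm:frob} hold over $\QQ[b]$, so they can be specialized. If $\sum_\nu a_\nu K_\nu$ lies in the left ideal for a given value of $b$, it annihilates every $v_\kappa$. Then $\sum_\nu a_\nu\theta^\kappa_\nu=0$ for all $\kappa$, and the $a_\nu$ vanish by (J1). This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Additional results}
\subsection{The class sums}
Let $C_\mu\in\QQ S_n$ be the sum of the permutations of type $\mu$. For every $b$, it is the constant term of $\Kt_\mu$.

\begin{proposition}
For $\mu\vdash n$ we have $\Kt_\mu\equiv C_\mu$ modulo $\sum_ix_iH+\sum_iHD_i$.
\end{proposition}
\begin{proof}
Put $B_T=\prod_{j\in T}(\phi(x_j)-D_j)$. For $i\notin T$,
$$B_Tx_i=x_iB_T+\sum_{j\in T}s_{ij}B_{T\setminus j}.$$
The subspace in the statement is stable under left multiplication by $S_n$. Iterating, we get modulo this subspace
$$B_{T\cup i}\equiv B_T\,\phi(x_i)\equiv\sum_{k\geq0}p_{k+1}\sum_{j_1,\ldots,j_k}s_{ij_1}\cdots s_{ij_k}\,B_{T\setminus\{j_1,\ldots,j_k\}},$$
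where $j_1,\ldots,j_k$ are distinct elements of $T$. Each cycle through $i$ with support in $T\cup i$ appears exactly once. By induction, $\widetilde{\mathbf K}\equiv\sum_{\mu\vdash n}p_\mu C_\mu$.
\end{proof}

So the single operator $\sum_{\mu\vdash n}p_\mu\Kt_\mu$ acts on $M_\la$ in two ways. On the constants $1\otimes V_\la$ it is the classical Frobenius formula, with eigenvalue $J_\la|_{\al=1}$. On $v_\la$ its eigenvalue is $J_\la$ at $\al=1+b$.

\subsection{Integrality and polynomiality}
Two known results follow directly from the model. Choose an $S_n$-stable lattice $V^{\mathbb Z}_\la$ in $V_\la$, and scale $v_\la$ to be primitive in $\mathbb Z[x_1,\ldots,x_n]\otimes V_\la^{\mathbb Z}$. The operator $\Kt_\mu$ has integer coefficients in the $x_i$ and $D_i$. Theorem~\ref{thm:frob} then gives $\theta^\la_\mu\in\mathbb Z[\al]$, a result due to Lapointe and Vinet \cite{LV}. Moreover, Proposition~\ref{prop:span} involves no division by a polynomial in $b$. It therefore shows that $c^\nu_{\la,\mu}\in\QQ[b]$, as first proved in \cite{DF}.

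\section{Annex: proof of Lemma~\ref{lem:exch}}\label{sec:annex}
\subsection{An operator identity}
We work with formal Laurent series in $z^{-1}$ over $\QQ(b)\otimes(\cD\rtimes S_n)$, and a prime denotes the derivative in $z$. Put $R_i=(z-x_i)^{-1}$ and
$$P=\sum_iR_i=\sum_{k\geq0}P_kz^{-k-1},\qquad L=\sum_iR_iD_i=\sum_{k\geq-1}L_kz^{-k-2}.$$
Let $Q_i=[\Theta,R_i]$ and $Q=\sum_iQ_i=[\Theta,P]$. By \eqref{eq:Theta}, $Q_i=bR_i\Theta_iR_i$. We prove that
\begin{equation}\label{eq:exch}
[\Theta,L]\,\ee=\Big(-bP'\Theta+PQ+\frac12[\Theta,P']-\frac1{2b}[Q,P]\Big)\ee .
\end{equation}

First let $G_i=(z-x_i)D_i(z-x_i)-b(z-x_i)$. Equations \eqref{eq:Theta} and \eqref{eq:Df} give
$$G_iQ_i=b\,\Theta,\qquad [G_i,P]=b,\qquad [G_i,R_i]=b+\sum_{j\neq i}s_{ij}.$$
Taking the commutator of the first relation with $P$, and then with $R_i$, we find
$$G_i[Q_i,P]=b\sum_{j\neq i}Q_j,\qquad G_i[Q_i,R_i]=-\sum_{j\neq i}s_{ij}Q_i=-\sum_{j\neq i}Q_js_{ij}.$$
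Left multiplication by $D_i$ is injective, because it multiplies the part of highest degree in the $\xi$'s by $\xi_i$. The leading term of $G_i$ is $z^2D_i$, so left multiplication by $G_i$ is injective too. Hence $[Q_i,P]\,\ee=b\,[Q_i,R_i]\,\ee$.

Set $Q^-=\sum_iR_iQ_i$ and $Q^+=\sum_iQ_iR_i$. Since $\sum_iR_i^2=-P'$, we now have
\begin{equation}\label{eq:pm}
b\,(Q^+-Q^-)\,\ee=[Q,P]\,\ee,\qquad Q^++Q^-=-[\Theta,P'] .
\end{equation}

Next, $[D_i,R_i]=bR_i^2+\sum_{j\neq i}R_iR_js_{ij}$, so that
$$R_iD_i\,\ee=\big(D_iR_i+R_i(P-\al R_i)\big)\ee .$$
Multiply on the left by $bR_i\Theta_i$, and use $R_i\Theta R_i=R_i^2\Theta+R_iQ_i$. This yields
$$Q_iD_i\,\ee=\big(bR_i^2\Theta+bR_iQ_i+Q_iP-\al Q_iR_i\big)\ee .$$
As $[\Theta,L]=\sum_iQ_iD_i$, summing over $i$ gives
$$[\Theta,L]\,\ee=\big(-bP'\Theta+QP+bQ^--\al Q^+\big)\ee .$$
Finally,
$$bQ^--\al Q^+=-\Big(b+\frac12\Big)(Q^+-Q^-)-\frac12(Q^++Q^-),$$
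and $QP=PQ+[Q,P]$. Together with \eqref{eq:pm}, this proves \eqref{eq:exch}.

\subsection{Extraction of coefficients}
Let $k\geq1$ and $w\in W^{d+n-k}$. By Lemma~\ref{lem:spec}, $\Theta w=0$ and $\Theta P_jw=0$ for $j<k$. Apply \eqref{eq:exch} to $w$ and take the coefficient of $z^{-k-2}$. The left side gives $\Theta L_kw$. The four terms on the right give, in order,
$$0,\qquad n\,\Theta P_kw,\qquad -\frac{k+1}{2}\,\Theta P_kw,\qquad -\frac1{2b}\,\Theta\Sigma_kw .$$
Multiplying by $2b$ gives Lemma~\ref{lem:exch}. \qed

\end{document}
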